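\documentclass[a4paper,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}_{\mathrm{lsc}}}
\newcommand{\Ord}{\mathcal{O}}
\newcommand{\Cinf}{\mathcal{C}^\infty}
\newcommand{\Op}{\operatorname{Op}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lara}[1]{\langle #1\rangle}

\begin{document}

\title{\bf A short proof of Colombeau well-posedness for strictly
hyperbolic systems with singular coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
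\maketitle

\begin{abstract}
Garetto and Oberguggenberger proved existence, uniqueness and regularity
of Colombeau solutions to strictly hyperbolic systems with logarithmic
slow scale symbols. We give a short proof of their theorem. The energy is
a sum of squares of operators that add up exactly to the identity, so its
coercivity is the triangle inequality. The solution comes from a linear
ordinary differential equation in a Hilbert space, because a cut-off at
frequency $e^{1/\eps}$ does not change the generalised operator. No
G\r{a}rding inequality, no symbol estimate for the eigenvalues and no
classical existence theorem for hyperbolic equations is used.

\medskip
MSC: 35S10, 35L45, 46F30.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

The subject of this note is the Cauchy problem
\begin{equation}\label{CP}
\partial_t u=K(t,x,D_x)u+f,\qquad u|_{t=0}=g,
\end{equation}
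where $K$ is an $m\times m$ matrix of first order pseudodifferential
operators with Colombeau symbols. Such symbols arise when coefficients
that are too rough for distribution theory are regularised. One then has
a family of problems indexed by $\eps\in(0,1]$, and the task is to control
the solutions as $\eps\to0$.

Symmetric differential systems were treated in this setting by Lafon and
Oberguggenberger \cite{LO} (see also \cite{HS}), and scalar
pseudodifferential equations by H\"ormann \cite{Ho}. The strictly
hyperbolic case is the main theorem of Garetto and Oberguggenberger
\cite[Theorem 3.1]{GO}. Factorisations of second order operators with
coefficients of the same type were studied later in \cite{Gl}.

The proof in \cite{GO} adapts the classical symmetriser method
\cite[Chapter IV]{Ta}. Symbol estimates for the eigenvalues lead to a
symmetriser. A sharp G\r{a}rding inequality, proved by following $\eps$
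through the Friedrichs symmetrisation, makes it positive after a lower
order correction. The solutions for fixed $\eps$ are then taken from the
classical existence theory. Other standard treatments obtain positivity
from a square root of the symmetriser, or from a parametrix of a
diagonaliser, again with a lower order correction. They obtain existence
by duality or by passing to the limit in a regularised problem.

Two observations make these steps unnecessary. The first is that the
eigenprojections of the principal symbol add up to the identity matrix,
and quantisation is linear. If the low frequencies are kept as one extra
term, we get operators with $P_0+\dots+P_m=I$ \emph{exactly}, and so
\[
\|v\|^2\le(m+1)\sum_{j=0}^m\|P_jv\|^2 .
\]
There is no error term to correct. The second observation is that a
cut-off at frequency $e^{1/\eps}$ changes a moderate net by a negligible
one. Hence $K$ is represented by bounded operators, and \eqref{CP}
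\emph{is} an ordinary differential equation for each $\eps$. No limit has
to be taken. From pseudodifferential theory we need only Sobolev
continuity and the leading terms of products and adjoints.

The ingredients have a history. The symmetriser built from
eigenprojections and the contour integral for these projections are
classical \cite{Ka,Ta}, and both appear in \cite{GO}. For scalar
equations, H\"ormander \cite[Section 23.2]{H3} recovers a solution from
its characteristic components by Lagrange interpolation, which is close in
spirit to the first observation. Much finer systems of pseudodifferential
projections adding up to the identity are constructed in \cite{CV}.
Reduction to an ordinary differential equation by smoothing goes back to
Friedrichs, and appears in Colombeau theory as the method of regularised
derivatives \cite{CHO,HK}. There the smoothing scale is slow and the
equation is altered, whereas here it is fast and the equation stays the
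same. The reason is the one that makes $H^\infty$ a subalgebra of the
Colombeau algebra of \cite{BO}. Our contribution is the shorter proof that
results from combining these devices.

Section 1 fixes the notation and states the three facts that we quote.
Section 2 contains the partition of the identity, the frequency cut-off
and the energy estimate. The theorem is proved in Section 3, and its
counterpart for higher order equations, \cite[Theorem 4.2]{GO}, in
Section 4. No result of \cite{GO} is used.

\section{Basic notions}

We fix $T>0$ and put $J=[-T,T]$. Functions take values in $\C^m$ and
symbols in the $m\times m$ matrices, unless they are visibly scalar. We
write $\lara{\xi}=(1+|\xi|^2)^{1/2}$ and
$\|v\|_s=\|\lara{D_x}^sv\|_{L^2(\R^n)}$, and $(\cdot,\cdot)$ is the scalar
product of $L^2$.

\subsection{Colombeau theory}

\subsubsection*{Scales}
A net of numbers is of \emph{slow scale} if it is $O(\eps^{-p})$ for every
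$p>0$, as $\eps\to0$. It is of \emph{logarithmic slow scale} (lsc) if it
is $O(\log^p(1/\eps))$ for every $p>0$. Both classes are closed under sums
and products. If $\omega_\eps\ge0$ is lsc, then
$\omega_\eps=o(\log(1/\eps))$, so both $\omega_\eps$ and $e^{\omega_\eps}$
are of slow scale.

Below, $\omega_\eps$ always denotes a positive lsc net and $\sigma_\eps$ a
positive slow scale net. They may change from one occurrence to the next
and may depend on orders of differentiation and on Sobolev indices. They
never depend on $t,x,\xi$ or on the function being estimated.

\subsubsection*{Generalised functions}
A net $(u_\eps)_\eps$ in a Fr\'echet space $F$ is \emph{moderate} if each
seminorm of $u_\eps$ is $O(\eps^{-N})$ for some $N$, and \emph{regular} if
one $N$ serves for all seminorms. It is \emph{negligible} if each seminorm
is $O(\eps^q)$ for all $q$. The moderate nets modulo the negligible ones
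form $\G_F$, and the classes of regular nets form $\G^\infty_F$.

For $F=H^\infty(\R^n)$ and $F=H^\infty((-T,T)\times\R^n)$ these spaces are
denoted by $\G_{2,2}$ and $\G^\infty_{2,2}$. By Sobolev embedding in $t$,
the second space $F$ equals $\Cinf(J,H^\infty(\R^n))$, and its topology is
given by the norms
\[
\|u\|_{k,T}=\max_{0\le l\le k}\ \sup_{t\in J}\|\partial_t^lu(t)\|_{k-l},
\qquad k\in\N=\{0,1,\dots\}.
\]

\subsubsection*{Generalised symbols}
Let $S^\mu$ be the space of smooth symbols on $\R^{2n}$ for which all the
seminorms
\[
|a|^{(\mu)}_r=\max_{|\alpha+\beta|\le r}\ \sup_{x,\xi}\,
\lara{\xi}^{|\alpha|-\mu}|\partial_\xi^\alpha\partial_x^\beta a(x,\xi)|
\]
are finite. A generalised symbol of order $\mu$ is an element of
$\G_{\Cinf(J,S^\mu)}$. We denote by $\M^\mu$ the set of nets of smooth
symbols such that, for all $l,\alpha,\beta$,
\begin{equation}\label{lsc}
|\partial_t^l\partial_\xi^\alpha\partial_x^\beta a_\eps(t,x,\xi)|
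\le\omega_\eps\lara{\xi}^{\mu-|\alpha|}
\qquad\text{on }J\times\R^{2n}.
\end{equation}
By the Leibniz rule, $\M^\mu\M^\nu\subset\M^{\mu+\nu}$.

\subsection{Sobolev estimates for pseudodifferential operators}

Write $\Op(a)=a(x,D_x)$, and let $a^*$ be the conjugate transpose of the
matrix $a$. For $a\in S^\mu$, $b\in S^\nu$, $s\in\R$ and $v\in H^\infty$,
\begin{align}
\|\Op(a)v\|_s&\le C|a|^{(\mu)}_r\|v\|_{s+\mu},\label{bdd}\\
\|\Op(a)\Op(b)v-\Op(ab)v\|_s
 &\le C|a|^{(\mu)}_r|b|^{(\nu)}_r\|v\|_{s+\mu+\nu-1},\label{prod}\\
\|\Op(a)^*v-\Op(a^*)v\|_s&\le C|a|^{(\mu)}_r\|v\|_{s+\mu-1},\label{adj}
\end{align}
where $C$ and $r$ depend only on $\mu,\nu,s,m,n$. See
\cite[Theorems 18.1.7, 18.1.8 and 18.1.13]{H3} or
\cite[Chapters 2 and 3]{Ku}. The form of the constants expresses the
continuity of the calculus in the symbol topologies. By \eqref{bdd}, a
generalised symbol acts on $\G_{2,2}((-T,T)\times\R^n)^m$ through
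representatives, independently of their choice.

Let $\Ord^\mu$ be the set of nets of operators $Z_\eps(t)$ on $H^\infty$
such that $\|Z_\eps(t)v\|_s\le\omega_\eps\|v\|_{s+\mu}$ for every $s$.
Clearly $\Ord^\mu\Ord^\nu\subset\Ord^{\mu+\nu}$. For $a\in\M^\mu$ and
$b\in\M^\nu$, the estimates above give
\begin{equation}\label{calc}
\begin{gathered}
\Op(a)\in\Ord^\mu,\qquad \Op(a)^*-\Op(a^*)\in\Ord^{\mu-1},\\
\Op(a)\Op(b)-\Op(ab)\in\Ord^{\mu+\nu-1}.
\end{gathered}
\end{equation}
We also recall the exact identity $\Op(a)\varphi(D_x)=\Op(a\varphi)$ for a
scalar symbol $\varphi=\varphi(\xi)$.

\section{Strictly hyperbolic systems and their energy}

\begin{definition}\label{def}
A generalised symbol $K$ of order $1$ is \emph{lsc strictly hyperbolic} if
it has a representative $K_\eps=K_{1,\eps}+K_{0,\eps}$ with the following
properties:
\begin{itemize}
\item[(i)] $(K_{1,\eps})_\eps\in\M^1$ and $(K_{0,\eps})_\eps\in\M^0$;
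\item[(ii)] for $t\in J$, $x\in\R^n$ and $|\xi|\ge1$, the eigenvalues of
$K_{1,\eps}(t,x,\xi)$ are $i\lambda_{1,\eps},\dots,i\lambda_{m,\eps}$,
with $\lambda_{j,\eps}$ real and
\[
\lambda_{j+1,\eps}-\lambda_{j,\eps}\ge\gamma_\eps\lara{\xi},
\qquad j=1,\dots,m-1,
\]
where $\gamma_\eps>0$ and the net $(1/\gamma_\eps)_\eps$ is lsc.
\end{itemize}
\end{definition}

\begin{remark}\label{compare}
Hypotheses (h1) and (h3) of \cite[Theorem 3.1]{GO} imply this condition.
The first says that $K$ is a classical symbol, with the expansion taken in
the lsc class. This gives a splitting as in (i). The second says that some
representative of the principal symbol satisfies (ii). Using it as
$K_{1,\eps}$ changes $K_\eps$ by a negligible net, which affects neither
$K$ nor (i). We shall not need homogeneity in $\xi$.
\end{remark}

For the rest of this section we fix such a representative, and we assume,
as we may, that $\gamma_\eps\le1$. We also fix $\chi\in\Cinf(\R^n)$ with
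$0\le\chi\le1$, $\chi(\xi)=1$ for $|\xi|\le2$ and $\chi(\xi)=0$ for
$|\xi|\ge3$. The index $\eps$ is often omitted from symbols and operators.

\subsection{A partition of the identity}

For $|\xi|\ge1$, let $\pi_j$ be the eigenprojection of $K_1$ belonging to
$i\lambda_j$. Define on $J\times\R^{2n}$
\[
p_0=\chi(\xi)I,\qquad p_j=(1-\chi(\xi))\pi_j,\quad j=1,\dots,m,
\]
with $p_j=0$ for $|\xi|<1$ and $j\ge1$.

\begin{lemma}\label{partition}
The nets $p_0,\dots,p_m$ belong to $\M^0$, and $p_0+\dots+p_m=I$. For
$j\ge1$ the matrix $p_j^*p_jK_1$ is skew-Hermitian at every point.
\end{lemma}

\begin{proof}
The last two assertions follow from $\sum_j\pi_j=I$ and
$\pi_j^*\pi_jK_1=i\lambda_j\pi_j^*\pi_j$. It remains to prove \eqref{lsc},
with $\mu=0$, for $\pi_j$ in the region $|\xi|>1$.

The symbol $A=-i\lara{\xi}^{-1}K_1\in\M^0$ has the same eigenprojections,
and its eigenvalues $\kappa_j=\lambda_j/\lara{\xi}$ are at least
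$\gamma_\eps$ apart. Fix $\eps$ and a point $y_0=(t_0,x_0,\xi_0)$ with
$|\xi_0|>1$. Let $\Gamma$ be the circle of radius $\gamma_\eps/2$ about
$\kappa_j(y_0)$. The eigenvalues are continuous, so for $y$ near $y_0$
\[
\pi_j(y)=\frac1{2\pi i}\int_\Gamma\rho(z,y)\,dz,\qquad
\rho(z,y)=(zI-A(y))^{-1}.
\]
On $\Gamma$ we have $|\det(zI-A(y_0))|\ge(\gamma_\eps/2)^m$ and
$|z|\le|A(y_0)|+1$. Cramer's rule therefore gives
\[
|\rho(z,y_0)|\le C_m(1+|A(y_0)|)^{m-1}\gamma_\eps^{-m}\le\omega_\eps .
\]
Now differentiate the integral at $y_0$, keeping $\Gamma$ fixed. Since
$\partial\rho=\rho(\partial A)\rho$, the derivative
$\partial_t^l\partial_\xi^\alpha\partial_x^\beta\rho$ is a finite sum of
products of factors $\rho$ and derivatives of $A$. Each product contains
exactly $|\alpha|$ differentiations in $\xi$, so it is bounded by
$\omega_\eps\lara{\xi_0}^{-|\alpha|}$. This bound is uniform in $y_0$, and
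$\Gamma$ has length at most $\pi$.
\end{proof}

\subsection{Representation by bounded operators}

Put $\chi_\eps(\xi)=\chi(e^{-1/\eps}\xi)$ and
\[
B_\eps=\Op(K_\eps)\chi_\eps(D_x)=\Op(\chi_\eps K_\eps).
\]

\begin{lemma}\label{cutoff}
\leavevmode
\begin{itemize}
\item[(i)] $(\chi_\eps)_\eps\in\M^0$. Hence $\partial_t^lB_\eps\in\Ord^1$
for every $l$.
\item[(ii)] For fixed $\eps$ and $s$, $B_\eps$ is a smooth function of $t$
with values in the bounded operators on $H^s$.
\item[(iii)] If $(u_\eps)_\eps$ is moderate in $\Cinf(J,H^\infty)$, then
$(\Op(K_\eps)u_\eps-B_\eps u_\eps)_\eps$ is negligible.
\end{itemize}
\end{lemma}

\begin{proof}
We have $|\partial^\alpha\chi_\eps|\le C_\alpha e^{-|\alpha|/\eps}$, and
$\lara{\xi}\le4e^{1/\eps}$ on the support of $\chi_\eps$. This gives (i).
For fixed $\eps$ the support is compact, so
$\chi_\eps K_\eps\in\Cinf(J,S^0)$ and (ii) follows from \eqref{bdd}.
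Finally, $|1-\chi_\eps(\xi)|\le e^{-1/\eps}\lara{\xi}$, whence
\[
\|(1-\chi_\eps(D_x))u_\eps\|_{k,T}\le e^{-1/\eps}\|u_\eps\|_{k+1,T}.
\]
Thus $(1-\chi_\eps(D_x))u_\eps$ is negligible, and so is its image under
$\Op(K_\eps)$.
\end{proof}

\subsection{The energy estimate}

\begin{proposition}\label{energy}
For each $k\in\N$ there is a slow scale net $\sigma_\eps$ such that
\begin{equation}\label{est}
\|u\|_{k,T}\le\sigma_\eps
\bigl(\|u(0)\|_k+\|\partial_tu-B_\eps u\|_{k,T}\bigr)
\end{equation}
for all $u\in\Cinf(J,H^\infty)$ and all $\eps$.
\end{proposition}

\begin{proof}
Put $f=\partial_tu-Bu$, $q_j=\lara{\xi}^kp_j$, $Q_j=\Op(q_j)$ and
\[
E(t)=\sum_{j=0}^m\|Q_j(t)u(t)\|_0^2 .
\]
By Lemma \ref{partition}, $Q_j$ and $\partial_tQ_j$ belong to $\Ord^k$,
and $\sum_jQ_j=\lara{D_x}^k$. The triangle and Cauchy--Schwarz
inequalities give the first of the bounds
\begin{equation}\label{equiv}
\|u(t)\|_k^2\le(m+1)E(t)\le\omega_\eps\|u(t)\|_k^2 ,
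\end{equation}
and $Q_j\in\Ord^k$ gives the second. Differentiating $E$, we find
\[
E'=\sum_{j=0}^m2\Re(Q_jBu,Q_ju)
+\sum_{j=0}^m2\Re\bigl((\partial_tQ_j)u+Q_jf,\,Q_ju\bigr).
\]
The second sum has modulus at most $\omega_\eps(\|u\|_k^2+\|f\|_k^2)$. We
claim that each term of the first has modulus at most
$\omega_\eps\|u\|_k^2$.

For $j=0$ this holds because $q_0\in\M^{k-1}$, so that $Q_0B\in\Ord^k$.
For $j\ge1$, the symbol $h_j=\chi_\eps q_j^*q_jK_1\in\M^{2k+1}$ is
skew-Hermitian by Lemma \ref{partition}. Since
$B-\Op(\chi_\eps K_1)\in\Ord^0$, the rules \eqref{calc} show that both
\[
Z=Q_j^*Q_jB-\Op(h_j)\qquad\text{and}\qquad Z'=\Op(h_j)+\Op(h_j)^*
\]
belong to $\Ord^{2k}$. Hence
\[
|2\Re(Q_jBu,Q_ju)|=|\Re((2Z+Z')u,u)|
\le\|(2Z+Z')u\|_{-k}\|u\|_k\le\omega_\eps\|u\|_k^2 ,
\]
which proves the claim.

By \eqref{equiv} it follows that
$|E'|\le\omega_\eps(E+\|f\|_{k,T}^2)$. Gronwall's lemma, in both time
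directions, gives $E(t)\le e^{T\omega_\eps}(E(0)+\|f\|_{k,T}^2)$. Since
$e^{T\omega_\eps}$ is of slow scale, \eqref{equiv} yields
\[
\sup_{t\in J}\|u(t)\|_k\le\sigma_\eps(\|u(0)\|_k+\|f\|_{k,T}).
\]
To bound the time derivatives, differentiate $\partial_tu=Bu+f$ and use
Lemma \ref{cutoff}(i). For $0\le l<k$ this gives
\[
\|\partial_t^{l+1}u(t)\|_{k-l-1}
\le\omega_\eps\sum_{i=0}^l\|\partial_t^iu(t)\|_{k-i}+\|f\|_{k,T},
\]
and \eqref{est} follows by induction on $l$.
\end{proof}

\section{The Cauchy problem for first order systems}

By Remark \ref{compare}, the next statement contains
\cite[Theorem 3.1]{GO}.

\begin{theorem}\label{main}
Let $K$ be lsc strictly hyperbolic, $f\in\G_{2,2}((-T,T)\times\R^n)^m$ and
$g\in\G_{2,2}(\R^n)^m$. Then \eqref{CP} has exactly one solution
$u\in\G_{2,2}((-T,T)\times\R^n)^m$. If $f$ and $g$ are of class
$\G^\infty_{2,2}$, then $u\in\G^\infty_{2,2}((-T,T)\times\R^n)^m$.
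\end{theorem}

\begin{proof}
\emph{Existence.} Choose representatives $f_\eps$, $g_\eps$. By Lemma
\ref{cutoff}(ii),
\[
\partial_tu_\eps=B_\eps(t)u_\eps+f_\eps,\qquad u_\eps(0)=g_\eps
\]
is a linear ordinary differential equation in each $H^s$, with bounded
coefficients depending smoothly on $t$. It has a unique solution in
$\Cinf(J,H^s)$. By uniqueness this solution does not depend on $s$, so
$u_\eps\in\Cinf(J,H^\infty)$. Proposition \ref{energy} gives
\begin{equation}\label{final}
\|u_\eps\|_{k,T}\le\sigma_\eps(\|g_\eps\|_k+\|f_\eps\|_{k,T}),
\qquad k\in\N.
\end{equation}
Hence $(u_\eps)_\eps$ is moderate. By Lemma \ref{cutoff}(iii), its class
solves \eqref{CP}.

\emph{Regularity.} Suppose that the bracket in \eqref{final} is
$O(\eps^{-N})$ with $N$ independent of $k$. For each $k$ we have
$\sigma_\eps=O(\eps^{-1})$, so $\|u_\eps\|_{k,T}=O(\eps^{-N-1})$ for all
$k$.

\emph{Uniqueness.} Let $(w_\eps)_\eps$ represent the difference of two
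solutions. This net is moderate, while $w_\eps(0)$ and
$\partial_tw_\eps-\Op(K_\eps)w_\eps$ are negligible. By Lemma
\ref{cutoff}(iii), $\partial_tw_\eps-B_\eps w_\eps$ is negligible too.
Then \eqref{est} shows that $(w_\eps)_\eps$ is negligible.
\end{proof}

\begin{remark}
The proof of Proposition \ref{energy} remains valid with $1$ in place of
$\chi_\eps$. Therefore any net of exact solutions in $\Cinf(J,H^\infty)$
of $\partial_tu_\eps=\Op(K_\eps)u_\eps+f_\eps$, $u_\eps(0)=g_\eps$, is
moderate and represents the solution of Theorem \ref{main}. Results on the
limits of such nets, as in \cite[Section 5]{GO}, are thus unaffected by
the cut-off.
\end{remark}

\begin{remark}
The eigenvalues need not be simple. Suppose that $K_{1,\eps}$ is
diagonalisable for $|\xi|\ge1$, and that Definition \ref{def}(ii) holds
for its $d\le m$ distinct eigenvalues. The gap forces the multiplicities
to be locally constant, and the proof goes through with the $d+1$ symbols
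$p_0,\dots,p_d$. This covers the acoustics system of \cite[Section 5]{GO}
directly in every space dimension. Its symbol is diagonalisable, with
eigenvalues $\pm ic_0(x)|\xi|$ and, for $n\ge2$, also $0$.
\end{remark}

\section{Higher order equations: reduction to a first order system}

Consider the scalar problem
\begin{equation}\label{CPm}
\partial_t^mu-\sum_{j=0}^{m-1}A_{m-j}(t,x,D_x)\partial_t^ju=f,\qquad
\partial_t^ju|_{t=0}=g_j\quad(0\le j<m),
\end{equation}
where $A_r$ is a differential operator of order $r$ whose symbol has a
representative $(A_{r,\eps})_\eps\in\M^r$. Let $\widetilde A_{r,\eps}$ be
the part of $A_{r,\eps}$ that is homogeneous of degree $r$ in $\xi$. The
following is \cite[Theorem 4.2]{GO}.

\begin{theorem}
Suppose that for $|\xi|\ge1$ the equation
\[
(i\tau)^m=\sum_{j=0}^{m-1}\widetilde A_{m-j,\eps}(t,x,\xi)(i\tau)^j
\]
has real roots $\tau_{1,\eps},\dots,\tau_{m,\eps}$ with
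$\tau_{j+1,\eps}-\tau_{j,\eps}\ge\gamma_\eps\lara{\xi}$, where
$\gamma_\eps>0$ and $(1/\gamma_\eps)_\eps$ is lsc. Then, for
$f\in\G_{2,2}((-T,T)\times\R^n)$ and $g_j\in\G_{2,2}(\R^n)$, problem
\eqref{CPm} has exactly one solution $u\in\G_{2,2}((-T,T)\times\R^n)$. If
all the data are of class $\G^\infty_{2,2}$, then so is $u$.
\end{theorem}

\begin{proof}
We use the customary reduction \cite{Ta,GO}. With
$U_j=\lara{D_x}^{m-1-j}\partial_t^ju$ for $0\le j<m$, problem \eqref{CPm}
becomes
\begin{align*}
\partial_tU_j&=\lara{D_x}U_{j+1}\qquad(0\le j<m-1),\\
\partial_tU_{m-1}&=\sum_{j=0}^{m-1}A_{m-j}\lara{D_x}^{j+1-m}U_j+f,
\end{align*}
with $U_j|_{t=0}=\lara{D_x}^{m-1-j}g_j$. Conversely, a solution $U$ of
this system comes from the solution $u=\lara{D_x}^{1-m}U_0$ of
\eqref{CPm}. Both passages preserve $\G_{2,2}$ and $\G^\infty_{2,2}$.

Let $K_\eps$ be the symbol of the system, and obtain $K_{1,\eps}$ from it
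by replacing each $A_{r,\eps}$ with $\widetilde A_{r,\eps}$. Then
$K_1\in\M^1$ and $K-K_1\in\M^0$. For each root $\tau$, the vector with
components $(i\tau)^j\lara{\xi}^{m-1-j}$ is an eigenvector of $K_{1,\eps}$
with eigenvalue $i\tau$. So $K$ is lsc strictly hyperbolic, and Theorem
\ref{main} applies.
\end{proof}

\end{document}
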